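\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\newCh}{\widehat{\Ch}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pow}{\mathsf{p}}

\numberwithin{equation}{section}

\title[Rectangular Jack characters and maps]{Rectangular Jack characters and maps \\ via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

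\begin{document}

\begin{abstract}
Dołęga, Féray and Śniady proved that a \emph{Jack character}, evaluated on a rectangular Young diagram, is a generating series of non-oriented maps weighted by a measure of non-orientability. We give a short proof of this theorem. The character is an integral over a torus, and one integration by parts reproduces the removal of an edge from a map. Only textbook properties of Jack polynomials are used. The same proof applies to many other orders of removing the edges, including one for which the formula had been observed numerically by these authors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jack characters and maps}
The \emph{Jack polynomials} $J^{(\alpha)}_\lambda$ deform the Schur polynomials by means of a parameter $\alpha>0$. Their suitably normalized coefficients in the power-sum basis are the \emph{Jack characters} $\Ch^{(\alpha)}_\pi(\lambda)$, whose study as functions of the Young diagram $\lambda$ goes back to Lassalle \cite{Las08}. For $\alpha=1$ they are the normalized characters of the symmetric groups, and they can be written as sums over oriented maps \cite{Sta03,Fer10}. For $\alpha\in\{\frac12,2\}$ there are similar sums over non-oriented maps \cite{FS11}.

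\subsection{Orientability generating series}
In search of a formula for general $\alpha$, Dołęga, Féray and Śniady \cite{DFS14} attached to each non-oriented bicolored map $M$ a \emph{measure of non-orientability} $\mon_M$. It is a polynomial in
\[ \gamma:=\frac{1-\alpha}{\sqrt\alpha}, \]
obtained by removing the edges of $M$ in a random order; the definitions are recalled in Section~\ref{sec:maps}.

Let $\V_\bullet(M)$ and $\V_\circ(M)$ be the sets of black and white vertices. Let $N_M(\lambda)$ count the ways of assigning a row of $\lambda$ to each black vertex and a column of $\lambda$ to each white vertex so that, for every edge, the row and the column of its endpoints meet in a box of $\lambda$. The \emph{orientability generating series} is
\begin{equation}\label{eq:ogs}
\newCh^{(\alpha)}_\pi(\lambda):=(-1)^{\ell(\pi)}\sum_M
\left(\frac{-1}{\sqrt\alpha}\right)^{|\V_\bullet(M)|}
\left(\sqrt\alpha\right)^{|\V_\circ(M)|}\mon_M\, N_M(\lambda),
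\end{equation}
where $M$ ranges over the maps of face-type $\pi$.

\subsection{Stanley polynomials}
For $P=(p_1,\dots,p_l)$ and $Q=(q_1\geq\dots\geq q_l)$, let $P\times Q$ be the Young diagram with $p_1$ rows of length $q_1$, then $p_2$ rows of length $q_2$, and so on. The \emph{Stanley polynomial} of $\Ch^{(\alpha)}_\pi$ is the polynomial in $P$, $Q$, $\gamma$ which takes the value
\[ \Ch^{(\alpha)}_\pi\left(\sqrt\alpha\, P\times \tfrac{1}{\sqrt\alpha}\, Q\right) \]
whenever $\alpha>0$ and the argument is a Young diagram. That of $\newCh^{(\alpha)}_\pi$ is defined in the same way. These polynomials are known to exist (see \cite[Proposition~3.7]{DF16} and \cite[Section~2]{DFS14}). Their existence is needed only to make sense of part (b) below.

\subsection{The main result}
Our purpose is to give a simple proof of the main theorem of \cite{DFS14}.

\begin{theorem}[{\cite[Theorem 1.5]{DFS14}}]\label{thm:main}
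Let $\pi$ be an arbitrary partition.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $\alpha>0$ and all positive integers $p$, $q$,
\[ \Ch^{(\alpha)}_\pi(p\times q)=\newCh^{(\alpha)}_\pi(p\times q). \]
\item Each monomial of the form $p_i^e q_i^f\gamma^g$ has the same coefficient in the Stanley polynomials of $\Ch^{(\alpha)}_\pi$ and of $\newCh^{(\alpha)}_\pi$.
\end{enumerate}
\end{theorem}

The idea is as follows. In $p$ variables, $J^{(\alpha)}_{p\times q}$ is a single monomial, so by orthogonality the character is an explicit integral over a torus. Now fix one edge-side of a face and sum over all edge-sides to which it can be glued. The resulting change of the integrand is a total derivative, see \eqref{eq:total-derivative}, and the theorem follows by induction.

\subsection{Links with earlier work}

\subsubsection{Other proofs}
The proof in \cite{DFS14} takes as its input a recurrence of Lassalle \cite[(6.2)]{Las08}, which is itself derived from the Pieri formula, generalized binomial coefficients and several differential operators. That recurrence is stated only for partitions without parts equal to $1$, so a separate enumeration of maps with histories is needed to handle such parts. We use neither of these two steps.

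Ben Dali \cite[Section 5]{BD22} found a related formula for rectangles, with integer weights. It rests on the theory of Chapuy and Dołęga \cite{CD22}, and it also needs a lemma on adding faces of degree $1$. Ben Dali and Dołęga \cite{BDD23} later gave a formula for arbitrary diagrams, in terms of layered maps with different weights.

\subsubsection{Origin of the ingredients}
The techniques we use are classical. Torus integrals for rectangular Jack polynomials are familiar from conformal field theory, and Proposition~\ref{prop:loop} is a form of the theorem of Mimachi and Yamada that these polynomials are Virasoro singular vectors \cite{MY95}; see also \cite{AMOS95}. Pairing with $\exp(\pow_1)$ to produce Jack characters is due to Lassalle \cite[Proposition~2]{Las08}.

That integration by parts mirrors Tutte's edge removal is a basic principle of matrix models \cite{Eyn16}. La Croix \cite{LaC09} applied it to a measure of non-orientability, and Virasoro constraints for such weighted maps appear in \cite{BCD23}. The description of the faces after an edge removal is that of \cite[Section~3]{DFS14}.

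Our contribution is to put these ideas together into a direct proof of Theorem~\ref{thm:main}, and to draw the consequence in Theorem~\ref{thm:strategy}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} lists the facts about Jack polynomials that we use. Section~\ref{sec:maps} defines $\mon_M$ and describes the removal of one edge. Theorem~\ref{thm:main} is proved in Section~\ref{sec:rectangular}. Section~\ref{sec:other} treats other weights and Lassalle's conjecture for rectangles.

\section{Preliminaries}\label{sec:prelim}

\subsection{Jack polynomials}
For a partition $\pi$ we write $|\pi|$ for its size, $\ell(\pi)$ for its length and $m_i(\pi)$ for the number of its parts equal to $i$, and we put $z_\pi=\prod_i i^{m_i(\pi)}m_i(\pi)!$. The power sums are denoted by $\pow_k$, and $\pow_\pi=\prod_j\pow_{\pi_j}$.

Fix $\alpha>0$ and an integer $p\geq1$. Let $\T=\{x\in\mathbb{C}^p:|x_1|=\dots=|x_p|=1\}$, with its Haar measure, and let
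\[ \Delta(x):=\prod_{i<j}|x_i-x_j|^{2/\alpha}. \]
Symmetric functions are evaluated on $\T$ by setting $x_{p+1}=x_{p+2}=\dots=0$. We need three properties of $J_\lambda=J^{(\alpha)}_\lambda$, all from \cite[Section VI.10]{Mac95}.
\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} $J_\lambda$ is a linear combination of the monomial symmetric functions indexed by $\mu\leq\lambda$ in the dominance order, and the coefficient for $\mu=\lambda$ is non-zero. The coefficient of $\pow_1^{|\lambda|}$ in $J_\lambda$ is $1$.
\item\label{J2} The $J_\lambda$ form an orthogonal basis for the scalar product given by $\langle\pow_\rho,\pow_\sigma\rangle=\delta_{\rho\sigma}\,z_\rho\,\alpha^{\ell(\rho)}$.
\item\label{J3} $\int_\T J_\mu\,\overline{J_\lambda}\,\Delta=0$ for $\mu\neq\lambda$.
\end{enumerate}
Property \ref{J3} is \cite[VI, (10.36)]{Mac95}, together with the fact that $J_\mu$ vanishes on $\T$ if $\ell(\mu)>p$.

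\subsection{Jack characters}
Write $J_\lambda=\sum_\rho\theta_\rho(\lambda)\,\pow_\rho$. If $m:=|\lambda|-|\pi|\geq0$, the Jack character is
\[ \Ch^{(\alpha)}_\pi(\lambda):=\alpha^{-\frac{|\pi|-\ell(\pi)}{2}}\binom{m+m_1(\pi)}{m_1(\pi)}\,z_\pi\,\theta_{\pi\cup1^m}(\lambda); \]
if $m<0$ it is zero. Since $\binom{m+m_1(\pi)}{m_1(\pi)}z_\pi=z_{\pi\cup1^m}/m!$, in both cases
\begin{equation}\label{eq:ch-scalar}
\Ch^{(\alpha)}_\pi(\lambda)=\alpha^{-|\lambda|/2}
\left\langle \alpha^{-\ell(\pi)/2}\,\pow_\pi\, e^{\pow_1/\sqrt\alpha},\ J_\lambda\right\rangle,
\end{equation}
where only the term of degree $|\lambda|$ on the left of the scalar product contributes. By \ref{J1}, $\Ch^{(\alpha)}_\emptyset=1$.

\section{The measure of non-orientability}\label{sec:maps}

\subsection{Pairings and maps}
We follow the conventions of \cite{DFS14}. Let $S$ be a set of $2n$ \emph{edge-sides}. Two pairings (partitions into pairs) of $S$ split $S$ into cycles in which pairs of the two kinds alternate. These cycles are called \emph{polygons}. If they have $2\pi_1\geq2\pi_2\geq\cdots$ edge-sides, the couple of pairings has \emph{type} $\pi$.

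A \emph{map} is a triple $M=(\BC,\WC,\E)$ of pairings of $S$. Its \emph{edges} are the pairs of $\E$. Its \emph{faces}, \emph{black vertices} and \emph{white vertices} are the polygons of $(\BC,\WC)$, of $(\BC,\E)$ and of $(\WC,\E)$, respectively. In \eqref{eq:ogs} one fixes $(\BC,\WC)$ of type $\pi$ and sums over all $\E$.

For a pair $e=\{s,t\}\subseteq S$, let $\BC_e$ be the pairing obtained from $\BC$ by deleting $s$ and $t$ and, if $e\notin\BC$, pairing their former partners with each other. Define $\WC_e$ likewise. The \emph{removal} of an edge $e\in\E$ produces the map $M\setminus e:=(\BC_e,\WC_e,\E\setminus\{e\})$.

\subsection{The weight of a map}
The weight $\mon(e)$ of a pair $e=\{s,t\}$ depends only on $(\BC,\WC)$. It equals
\begin{itemize}
\item $1$ if $s$, $t$ lie in one face, with an even number of edge-sides between them ($e$ is \emph{straight});
\item $\gamma$ if $s$, $t$ lie in one face, with an odd number of edge-sides between them ($e$ is \emph{twisted});
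\item $\frac12$ if $s$, $t$ lie in different faces ($e$ is an \emph{interface}).
\end{itemize}
A \emph{history} $\prec$ is a linear order on the edges of $M$. Remove the edges in this order and multiply their weights, each computed in the map from which the edge is being removed; call the product $\mon_{M,\prec}$. Then $\mon_M$ is the average of $\mon_{M,\prec}$ over the $n!$ histories.

\subsection{Removal of the first edge}
From now on fix $\lambda=p\times q$ and put
\[ X:=-p/\sqrt\alpha,\qquad Y:=q\sqrt\alpha. \]
Every row of $\lambda$ meets every column, so $N_M(\lambda)=p^{|\V_\bullet(M)|}q^{|\V_\circ(M)|}$. Hence
\begin{equation}\label{eq:H}
(-1)^{\ell(\pi)}\,\newCh^{(\alpha)}_\pi(\lambda)=H(\BC,\WC):=\sum_{\E}X^{|\V_\bullet(M)|}\,Y^{|\V_\circ(M)|}\,\mon_M .
\end{equation}

If $e\in\BC$, the removal of the edge $e$ deletes a two-sided polygon of $(\BC,\E)$. Otherwise it only shortens one of these polygons. Thus a black vertex is lost exactly when $e\in\BC$, and similarly a white vertex is lost exactly when $e\in\WC$. Accordingly, we set
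\[ w(e):=X^{[e\in\BC]}\,Y^{[e\in\WC]}\,\mon(e), \]
where a bracket is $1$ if the condition holds and $0$ otherwise.

The first edge of a uniformly random history can be chosen as the edge containing a uniformly random edge-side $s$. Summing over the partner $t$ of $s$ in $\E$, and then over the rest of $\E$, gives for $S\neq\emptyset$
\begin{equation}\label{eq:first-edge}
H(\BC,\WC)=\frac1{|S|}\sum_{s\in S}\ \sum_{e=\{s,t\},\ t\neq s} w(e)\,H(\BC_e,\WC_e).
\end{equation}

To record face-types we use variables $\tau_1,\tau_2,\dots$, with $\tau_\pi:=\prod_j\tau_{\pi_j}$ and with the convention $\tau_0:=X$. For $k\geq0$ and a partition $\rho$, put
\begin{equation}\label{eq:T}
T_{k,\rho}:=\Big((Y+k\gamma)\,\tau_k+\sum_{u=0}^{k-1}\tau_u\tau_{k-u}\Big)\,\tau_\rho
+\sum_j\rho_j\,\tau_{k+\rho_j}\prod_{h\neq j}\tau_{\rho_h}.
\end{equation}

\begin{lemma}\label{lem:removal}
Let $(\BC,\WC)$ have type $\rho\cup(k+1)$, and let $s$ lie in a face with $2k+2$ edge-sides. Denote by $\pi(e)$ the type of $(\BC_e,\WC_e)$. Then
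\[ \sum_{e=\{s,t\},\ t\neq s} w(e)\,\tau_{\pi(e)}=T_{k,\rho}. \]
\end{lemma}

\begin{proof}
Number the edge-sides of this face cyclically as $s=0,1,\dots,2k+1$, so that the pairs $\{2u,2u+1\}$ belong to $\BC$. Faces containing neither $s$ nor $t$ are unchanged.

If $t=2u+1$ with $0\leq u\leq k$, then $e$ is straight. The arcs $1,\dots,2u$ and $2u+2,\dots,2k+1$ close up separately, into faces with $2u$ and $2(k-u)$ edge-sides. The first arc is empty exactly when $e\in\BC$, and then $w(e)$ supplies the factor $X=\tau_0$. The second is empty exactly when $e\in\WC$, and then $w(e)$ supplies the factor $Y$. The contribution is therefore $\tau_u\tau_{k-u}\tau_\rho$ for $u<k$, and $Y\tau_k\tau_\rho$ for $u=k$.

If $t=2u$ with $1\leq u\leq k$, then $e$ is twisted. The new pairs $\{1,2u+1\}$ and $\{2u-1,2k+1\}$ join the two arcs into one face with $2k$ edge-sides. These $k$ terms contribute $k\gamma\,\tau_k\tau_\rho$.

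If $t$ is one of the $2\rho_j$ edge-sides of another face, then $w(e)=\frac12$ and the two faces merge into one with $2(k+\rho_j)$ edge-sides. These terms give the last sum in \eqref{eq:T}.
\end{proof}

\section{Rectangular Young diagrams and an integral over the torus}\label{sec:rectangular}

\subsection{Jack characters as integrals}
We now regard the $\tau_k$ as functions on $\T$:
\[ \tau_k=-\frac{\pow_k}{\sqrt\alpha}=-\frac{x_1^k+\dots+x_p^k}{\sqrt\alpha}\qquad(k\geq0). \]
For $k=0$ this agrees with the convention $\tau_0=X$. Define
\[ \omega:=e^{\pow_1/\sqrt\alpha}\,(x_1\cdots x_p)^{-q}\,\Delta,
\qquad I(f):=\frac{\int_\T f\,\omega}{\int_\T\omega}. \]

\begin{proposition}\label{prop:integral}
The integral $\int_\T\omega$ is non-zero, and for every partition $\pi$
\[ (-1)^{\ell(\pi)}\,\Ch^{(\alpha)}_\pi(p\times q)=I(\tau_\pi). \]
\end{proposition}

\begin{proof}
Every partition strictly below $\lambda=p\times q$ in the dominance order has more than $p$ parts. By \ref{J1}, the restriction of $J_\lambda$ to $\T$ is thus a non-zero multiple of $(x_1\cdots x_p)^q$. By \ref{J3}, the linear form
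\[ \phi(f):=\int_\T f\,(x_1\cdots x_p)^{-q}\,\Delta \]
vanishes on $J_\mu$ for $\mu\neq\lambda$, and clearly $\phi(J_\lambda)\neq0$. By \ref{J2} it follows that $\phi=c\,\langle\,\cdot\,,J_\lambda\rangle$ with $c\neq0$. Expanding the exponential in $\omega$, which converges uniformly on $\T$, and using \eqref{eq:ch-scalar}, we get
\[ \int_\T\tau_\pi\,\omega=c\,\alpha^{pq/2}\,(-1)^{\ell(\pi)}\,\Ch^{(\alpha)}_\pi(\lambda). \]
The case $\pi=\emptyset$ shows that $\int_\T\omega=c\,\alpha^{pq/2}$.
\end{proof}

\subsection{Integration by parts}

\begin{proposition}\label{prop:loop}
For every $k\geq0$ and every partition $\rho$,
\[ I(T_{k,\rho})=I(\tau_{k+1}\tau_\rho). \]
\end{proposition}

\begin{proof}
Let $D_i=x_i\,\partial/\partial x_i$; on $\T$ this is $-\sqrt{-1}$ times the derivative with respect to $\arg x_i$. Since $|x_i-x_j|^2=(1-x_i/x_j)(1-x_j/x_i)$ on $\T$, wherever the coordinates are distinct we have
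\[ \frac{D_i\omega}{\omega}=\frac{x_i}{\sqrt\alpha}-q+\frac1\alpha\sum_{j:\,j\neq i}\frac{x_i+x_j}{x_i-x_j}. \]
Grouping the terms $(i,j)$ and $(j,i)$ shows that
\[ \sum_{i\neq j}x_i^k\,\frac{x_i+x_j}{x_i-x_j}
=\sum_{i\neq j}x_j\,\frac{x_i^k-x_j^k}{x_i-x_j}
=\sum_{u=0}^{k-1}\big(\pow_u\pow_{k-u}-\pow_k\big), \]
where $\pow_0=p$. Therefore
\begin{align*}
\frac1\omega\sum_i D_i(x_i^k\omega)
&=\frac{\pow_{k+1}}{\sqrt\alpha}+\Big(k-q-\frac k\alpha\Big)\pow_k+\frac1\alpha\sum_{u=0}^{k-1}\pow_u\pow_{k-u}\\
&=-\tau_{k+1}+(Y+k\gamma)\,\tau_k+\sum_{u=0}^{k-1}\tau_u\tau_{k-u}.
\end{align*}
Moreover $\sum_i x_i^kD_i\tau_m=m\,\tau_{k+m}$. The Leibniz rule now gives
\begin{equation}\label{eq:total-derivative}
\sum_i D_i\big(x_i^k\,\tau_\rho\,\omega\big)=\big(T_{k,\rho}-\tau_{k+1}\tau_\rho\big)\,\omega .
\end{equation}

Each summand on the left has integral zero. Indeed, $x_i^k\tau_\rho\,\omega$ is continuous and periodic in $\arg x_i$, and it is smooth away from the points $x_i=x_j$. Its derivative is $O\big(1+\sum_{j\neq i}|x_i-x_j|^{2/\alpha-1}\big)$, which is integrable because $2/\alpha>0$.
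\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of part \textup{(a)}]
By \eqref{eq:H} and Proposition~\ref{prop:integral}, we must show that $H(\BC,\WC)=I(\tau_\pi)$ whenever $(\BC,\WC)$ has type $\pi$. We use induction on $|\pi|$. For $\pi=\emptyset$ both sides equal $1$.

Otherwise fix $s\in S$, say in a face with $2k+2$ edge-sides, and write $\pi=\rho\cup(k+1)$. The inductive hypothesis, Lemma~\ref{lem:removal} and Proposition~\ref{prop:loop} give, in turn,
\begin{equation}\label{eq:one-side}
\sum_{e\ni s}w(e)\,H(\BC_e,\WC_e)
=I\Big(\sum_{e\ni s}w(e)\,\tau_{\pi(e)}\Big)
=I(T_{k,\rho})=I(\tau_\pi),
\end{equation}
where $e$ ranges over the pairs containing $s$. By \eqref{eq:first-edge}, $H(\BC,\WC)$ is the average of the left-hand side over $s$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
In the difference of the two Stanley polynomials set $p_j=0$ for all $j\neq i$, and call the result $F(p_i,Q,\gamma)$. This substitution does not change the coefficient of $p_i^eq_i^f\gamma^g$, so it suffices to show that $F=0$.

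Fix $\alpha>0$. For positive integers $a$ and $b_1>\dots>b_l$, the values $p_i=a/\sqrt\alpha$ and $q_j=b_j\sqrt\alpha$ describe the rectangle $a\times b_i$. By part (a), $F$ vanishes there. In the coordinates $a,\,b_1-b_2,\dots,b_{l-1}-b_l,\,b_l$ these are all the points with positive integer entries, so $F(\,\cdot\,,\cdot\,,\gamma)$ is the zero polynomial. As $\alpha$ varies, $\gamma$ takes every real value. Hence $F=0$.
\end{proof}

\begin{example}
Proposition~\ref{prop:loop} gives $I(\tau_1)=XY$ and $I(\tau_2)=(X+Y+\gamma)\,XY$. Thus $\Ch^{(\alpha)}_{(1)}(p\times q)=pq$ and
\[ \Ch^{(\alpha)}_{(2)}(p\times q)=pq\left(q\sqrt\alpha-\frac p{\sqrt\alpha}+\gamma\right). \]
The three terms come from the three ways of gluing the sides of a square in pairs.
\end{example}

\begin{remark}
We used \ref{J3} only to show that $\phi(J_\mu)=0$ for $\mu\neq\lambda$. This also follows quickly from the Laplace--Beltrami equation \cite[Theorem~3.1]{Sta89}, which for $\ell(\mu)\leq p$ can be written as
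\[ \sum_iD_i(\Delta\,D_iJ_\mu)=\varepsilon_\mu\,\Delta\,J_\mu,
\qquad \varepsilon_\mu=\sum_i\mu_i^2+\frac1\alpha\sum_{i<j\leq p}(\mu_i-\mu_j). \]
By homogeneity we may assume that $|\mu|=pq$. Integration by parts against $(x_1\cdots x_p)^{-q}$ then gives $(\varepsilon_\mu-pq^2)\,\phi(J_\mu)=0$, and $\varepsilon_\mu>pq^2$ unless $\mu=\lambda$.
\end{remark}

\section{Two consequences of the proof}\label{sec:other}

\subsection{Other weights}
Equation \eqref{eq:one-side} holds for each $s$ separately, so there is no need to choose $s$ uniformly.

\begin{definition}
Fix $(\BC,\WC)$. A \emph{strategy} $\sigma$ assigns to every sequence $(e_1,\dots,e_j)$ of disjoint pairs in $S$, with $0\leq j<n$, a probability distribution on the remaining edge-sides. It defines a random history of each map $M=(\BC,\WC,\E)$: once $e_1,\dots,e_j$ have been removed, draw an edge-side from the corresponding distribution, and let $e_{j+1}$ be the edge of $M$ containing it. Let $\mon^\sigma_M$ be the expectation of $\mon_{M,\prec}$ for this history.
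\end{definition}

\begin{theorem}\label{thm:strategy}
For every strategy $\sigma$, Theorem~\textup{\ref{thm:main}(a)} remains true with $\mon^\sigma_M$ in place of $\mon_M$.
\end{theorem}

\begin{proof}
In \eqref{eq:first-edge} the factor $1/|S|$ is replaced by the probability of drawing $s$ first, which does not depend on $\E$. The series $H(\BC_e,\WC_e)$ is now formed with the strategy $(e_2,\dots,e_j)\mapsto\sigma(e,e_2,\dots,e_j)$. The induction in \eqref{eq:one-side} applies to all strategies at once.
\end{proof}

In \cite[Section 7.2]{DFS14} a second weight $\mon'_M$ is defined by a single history. View the pairings as involutions, let $s_0$ be the smallest remaining edge-side, and put $s_{j+1}=\E(\WC(s_j))$. One removes the edges containing $s_0,s_1,\dots$ until this walk around a white vertex returns to $s_0$, and then starts again. The formula for rectangles with the weight $\mon'_M$ was observed there numerically and left unproved.

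This history comes from a deterministic strategy. Indeed, $s_j$ is known once its edge has been removed. If $\WC(s_j)=\E(s_0)$, which can be read off from the removed edges, the walk is closed. Otherwise the next edge is the one containing $\WC(s_j)$. Theorem~\ref{thm:strategy} therefore proves the formula for $\mon'_M$.

\subsection{Lassalle's conjecture for rectangles}
Put $\beta=\alpha-1$ and
\[ U_\pi:=(-1)^{|\pi|}\,\alpha^{\frac{|\pi|-\ell(\pi)}2}\,\Ch^{(\alpha)}_\pi(p\times q)
=(-\sqrt\alpha)^{|\pi|-\ell(\pi)}\,I(\tau_\pi). \]
Then $U_\emptyset=1$. Proposition~\ref{prop:loop} says that $U_{\rho\cup(1)}=(|\rho|-pq)\,U_\rho$ and that, for $k\geq1$,
\begin{multline*}
U_{\rho\cup(k+1)}=(p-\alpha q+k\beta)\,U_{\rho\cup(k)}
+\alpha\sum_{u=1}^{k-1}U_{\rho\cup(u)\cup(k-u)}\\
+\sum_j\rho_j\,U_{(\rho\setminus(\rho_j))\cup(\rho_j+k)}.
\end{multline*}
By induction, $U_\pi$ is a polynomial in $p$, $-q$, $\beta$ with non-negative integer coefficients. This recovers the rectangular case of Lassalle's conjecture, in which positivity is due to Lassalle \cite{Las08} and integrality to Ben Dali \cite{BD22}.

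\end{document}
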